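# An elementary proof of the limit law for diameters of random Cayley graphs of nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** El-Baz and Pagano found the limiting distribution of the diameter of a random Cayley graph of a finite nilpotent group of bounded rank and class. Their proof combines distortion estimates in every layer of the lower central series with the abelian case, which rests on the equidistribution of Hecke points. We simplify both parts. The reduction to the abelian case needs only one division with remainder. The abelian case follows from Siegel's mean value formula and a short ergodicity argument, without Ratner's theorem or automorphic forms.

## 1. Introduction

Fix $k\ge2$. Let $X=\mathrm{SL}_k(\mathbb R)/\mathrm{SL}_k(\mathbb Z)$ be the space of unimodular lattices in $\mathbb R^k$, with invariant probability measure $\mu$. For a lattice $\Lambda\subset\mathbb R^k$, let
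$$\rho(\Lambda)=\max_{x\in\mathbb R^k}\ \min_{v\in\Lambda}\|x-v\|_1$$
be the $\ell^1$-diameter of $\mathbb R^k/\Lambda$. For a group $G$, write $G'=[G,G]$ and $G^{\mathrm{ab}}=G/G'$. Write $\operatorname{diam}(G,S)$ for the diameter of the Cayley graph of $G$ with respect to $S$.

**Theorem 1** (El-Baz–Pagano [EP, Theorems 1.1 and 3.1]). *Let $k>r\ge1$ and $c\ge1$. Let $G_n$ be finite nilpotent groups of rank at most $r$ and class at most $c$, with $|G_n|\to\infty$. Choose $(s_1,\dots,s_k)$ uniformly among the generating $k$-tuples of $G_n$, and put $S=\{s_1^{\pm1},\dots,s_k^{\pm1}\}$. Then*
$$\frac{\operatorname{diam}(G_n,S)}{|G_n^{\mathrm{ab}}|^{1/k}}\ \xrightarrow{\ d\ }\ \rho(\Lambda),\qquad \Lambda\sim\mu .$$
*The same holds if $\{s_1,\dots,s_k\}$ is uniform among generating $k$-element subsets, or if $S$ is uniform among symmetric generating sets made of exactly $k$ classes $\{s,s^{-1}\}$.*

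The "size $k$" of a symmetric set in [EP] counts the generators before inverses are added, as in [EP, Theorem 1.2]. The statement above covers the three natural ways of sampling them.

### Previous work

The known proof has two parts.

The first is the inequality $\operatorname{diam}(G,S)\le D+O_{k,c}(\sqrt D)$, where $D$ is the diameter of $G^{\mathrm{ab}}$. In [EP], the $i$-th lower central quotient is shown to have diameter $O(D^{1/i})$. This is done by expanding in $i$-fold commutators and approximating the coefficients by sums of $i$-th powers. Breuillard and Tointon [BT, Lemma 4.11] had earlier proved a square-root bound using nilprogressions. Hermon and Huang [HH], and Hermon, Huang and Salez [HHS], give estimates with explicit constants, again through word lengths of iterated commutators.

The second part is the abelian case, due to Shapira and Zuck [SZ], following Marklof and Strömbergsson [MS13]. It is deduced from the equidistribution of Hecke points. Clozel, Oh and Ullmo [COU] proved that theorem by adelic and $p$-adic harmonic analysis; see also [GM]. Eskin and Oh [EO] proved it from theorems of Ratner, Dani–Margulis and Mozes–Shah.

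### What is new

We give short direct proofs of both parts, in the following forms.

**Proposition 2.** *Let $G$ be a finite nilpotent group of class at most $c$. Suppose that the images of $s_1,\dots,s_k\in G$ generate $G^{\mathrm{ab}}$, and that the resulting undirected Cayley graph of $G^{\mathrm{ab}}$ has diameter $D$. Let $m\ge1$ be an integer with $m^2\ge D$. Then every element of $G'$ is a word of length less than $(2k+1)^c m$ in $S=\{s_1^{\pm1},\dots,s_k^{\pm1}\}$. In particular, $S$ generates $G$ and*
$$D\le \operatorname{diam}(G,S)\le D+(2k+1)^c m. \tag{1}$$

**Proposition 3.** *Let $A_n$ be finite abelian groups of rank less than $k$, with $|A_n|\to\infty$. Let $\varphi:\mathbb Z^k\to A_n$ be a uniformly random surjective homomorphism. Then the law of $\Lambda_n=|A_n|^{-1/k}\ker\varphi$ converges weakly to $\mu$.*

The proof of Proposition 2 uses distortion only in class two. Each further step of nilpotency costs a factor $2k+1$, by the trivial bound on the length of a commutator. No iterated commutator expansions or sums of powers are needed.

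A reader who accepts the abelian case from [SZ], as [EP] does, needs only Sections 2 and 3. Section 4 removes that dependence by proving Proposition 3 from classical facts. No result of [EP] or [SZ] is used. We do not recover the bounds $O(D^{1/i})$ for $i\ge3$, or the convergence rates of [COU]; Theorem 1 needs neither.

## 2. Proof of Proposition 2

We use induction on $c$. The case $c=1$ is trivial, so let $c\ge2$. Write $[x,y]=xyx^{-1}y^{-1}$, and let $G=\gamma_1\supseteq\gamma_2\supseteq\cdots$ be the lower central series. Put $Y=\gamma_{c-1}$ and $Z=\gamma_c=[G,Y]$.

The subgroup $Z$ is central. The identities
$$[xx',y]=x[x',y]x^{-1}\,[x,y],\qquad [x,yy']=[x,y]\;y[x,y']y^{-1}$$
therefore show that the commutator map $G\times Y\to Z$ is a homomorphism in each variable. Its value depends only on $x$ modulo $G'$ and on $y$ modulo $Z$. Hence the products
$$[s_1,y_1]\cdots[s_k,y_k],\qquad y_1,\dots,y_k\in Y, \tag{2}$$
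form a subgroup containing every $[x,y]$ with $x\in G$ and $y\in Y$. So every element of $Z$ has the form (2).

*Case $c=2$.* Here $Y=G$ and $Z=G'$. Any $y\in G$ is congruent modulo $G'$ to some $s_1^{a_1}\cdots s_k^{a_k}$ with $\sum|a_i|\le m^2$. Divide each $a_i$ by $m$ with remainder, rounding the quotient towards zero. This gives $y\equiv v^m w \pmod{G'}$, where $v$ and $w$ are words of length at most $m$ and $k(m-1)$ respectively. Then
$$[s_j,y]=[s_j^m,v]\,[s_j,w]$$
has length at most $4m+2+2k(m-1)\le(2k+4)m$. So (2) has length at most $k(2k+4)m<(2k+1)^2m$.

*Case $c\ge3$.* Put $R=(2k+1)^{c-1}m$. The group $G/Z$ has class at most $c-1$ and the same abelianisation as $G$. By induction, every element of $G'$ is congruent modulo $Z$ to a word of length at most $R-1$. Since $Y\subseteq G'$, we may take the $y_j$ in (2) to be such words. Every element of $Z$ therefore has length at most $2kR$. Every element of $G'$ has length at most $R-1+2kR<(2k+1)^cm$. ∎

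## 3. Proof of Theorem 1

Put $A_n=G_n^{\mathrm{ab}}$ and $N=|A_n|$. Since $D\le N$, inequality (1) bounds $\operatorname{diam}(G_n,S)$ in terms of $N,k,c$. Also $|G_n|\le(2k+1)^{\operatorname{diam}(G_n,S)}$. Hence $N\to\infty$.

By Proposition 2, a $k$-tuple generates $G_n$ if and only if its image generates $A_n$. Every $k$-tuple in $A_n$ has the same number of lifts. So $e_j\mapsto s_jG_n'$ defines a uniformly random surjection $\varphi:\mathbb Z^k\to A_n$. Put $L=\ker\varphi$ and $\Lambda_n=N^{-1/k}L$.

The word metric on $A_n=\mathbb Z^k/L$ is the quotient of the $\ell^1$ metric, and every point of $\mathbb R^k$ is within $k/2$ of $\mathbb Z^k$. Thus $\rho(L)-k/2\le D\le\rho(L)$. Apply (1) with $m=\lceil\sqrt{\rho(L)}\,\rceil$ and divide by $N^{1/k}$:
$$\frac{\operatorname{diam}(G_n,S)}{N^{1/k}}=\rho(\Lambda_n)+O_{k,c}\Big(N^{-1/k}+N^{-1/(2k)}\sqrt{\rho(\Lambda_n)}\Big).$$
The function $\rho$ is continuous on $X$, because $\|g^{-1}\|^{-1}\rho(\Lambda)\le\rho(g\Lambda)\le\|g\|\rho(\Lambda)$ for the $\ell^1$ operator norm. By Proposition 3, $\rho(\Lambda_n)$ converges in distribution to $\rho(\Lambda)$ with $\Lambda\sim\mu$. The error term therefore tends to $0$ in probability. This proves the theorem for tuples.

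For the other two models, call a tuple *degenerate* if $|S|<2k$. In that case $L$ contains some $2e_i$, or some $e_i\pm e_j$ with $i\ne j$. So $\Lambda_n$ has a nonzero vector of length at most $2N^{-1/k}$. By Proposition 3, this has probability $o(1)$.

In either model, every admissible set arises from at least one generating tuple. A set arising from a nondegenerate tuple arises from exactly $k!$ tuples in the first model and $2^kk!$ in the second, all nondegenerate. So the three laws of $S$ differ by $o(1)$ in total variation. ∎

## 4. Proof of Proposition 3

We average the law of $\Lambda_n$ over the stabiliser of $e_1$. Lattice point counting shows that the averaged law tends to $\mu$. Ergodicity then lets us remove the average.

For a measure $\lambda$ on $X$, write $\lambda(f)=\int f\,d\lambda$, and write $g\lambda$ for its image under $g\in\mathrm{SL}_k(\mathbb R)$. Let $\Lambda_{\mathrm{prim}}$ be the set of primitive vectors of $\Lambda$. We use four classical facts.

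* **(F1)** The space $\mathrm{SL}_d(\mathbb R)/\mathrm{SL}_d(\mathbb Z)$ has finite invariant measure. An invariant Radon measure on a homogeneous space is unique up to a scalar.
* **(F2)** Siegel's formula [S]: for Borel $\psi\ge0$ on $\mathbb R^k$,
$$\int_X\sum_{v\in\Lambda_{\mathrm{prim}}}\psi(v)\,d\mu(\Lambda)=\frac1{\zeta(k)}\int_{\mathbb R^k}\psi(v)\,dv .$$
* **(F3)** By Möbius inversion, for $\Lambda\in X$ and a ball $B$ we have $|\Lambda_{\mathrm{prim}}\cap tB|\sim\operatorname{vol}(tB)/\zeta(k)$ as $t\to\infty$.
* **(F4)** The number $\tau(N)$ of divisors of $N$ is $N^{o(1)}$.

The stabiliser of $e_1$ in $\mathrm{SL}_k(\mathbb R)$ is $H=MU$, where
$$M=\begin{pmatrix}1&0\\0&\mathrm{SL}_{k-1}(\mathbb R)\end{pmatrix},\qquad U=\left\{u(x)=\begin{pmatrix}1&x\\0&I\end{pmatrix}:x\in\mathbb R^{k-1}\right\}.$$
The group $U$ is abelian and is normalised by $M$. A subscript $\mathbb Z$ denotes the subgroup of integer matrices.

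Let $\mathcal F$ be a Borel fundamental domain for $M/M_{\mathbb Z}$, with Haar measure $db$ of total mass one. For $k=2$ it is a point. Then $\{b\,u(x):b\in\mathcal F,\ x\in[0,1)^{k-1}\}$ is a fundamental domain for $H/H_{\mathbb Z}$, and $db\,dx$ is the invariant probability measure.

### Lattices with a prescribed primitive vector

The group $\mathrm{SL}_k(\mathbb R)$ acts transitively on the pairs $(\Lambda,v)$ with $\Lambda\in X$ and $v\in\Lambda_{\mathrm{prim}}$. So, for $v\neq0$, the set
$$X_v=\{\Lambda\in X: v\in\Lambda_{\mathrm{prim}}\}$$
is a single orbit of the stabiliser of $v$, and is a translate of $X_{e_1}=H/H_{\mathbb Z}$. Let $\sigma_v$ be the unique probability measure on $X_v$ invariant under that stabiliser. Then $g\sigma_v=\sigma_{gv}$.

For Borel $F\ge0$ we have
$$\int_X\sum_{v\in\Lambda_{\mathrm{prim}}}F(\Lambda,v)\,d\mu(\Lambda)=\frac1{\zeta(k)}\int_{\mathbb R^k\setminus\{0\}}\int_X F(\Lambda,v)\,d\sigma_v(\Lambda)\,dv. \tag{3}$$
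Indeed, both sides define invariant Radon measures on the space of pairs. They are proportional by (F1), and (F2) fixes the constant. This is the standard unfolding behind Siegel's formula; compare [MS10, §7].

**Lemma 4.** *For $f\in C_c(X)$, we have $\sigma_{te_1}(f)\to\mu(f)$ as $t\to\infty$.*

*Proof.* Let $\varepsilon>0$. Choose a neighbourhood $V$ of the identity such that $|f(g\Lambda)-f(\Lambda)|\le\varepsilon$ for all $g\in V$ and $\Lambda\in X$. Choose a ball $B\subset Ve_1$. Each $v\in tB$ equals $g(te_1)$ for some $g\in V$, so $|\sigma_v(f)-\sigma_{te_1}(f)|\le\varepsilon$. Thus $\sigma_{te_1}(f)$ is within $\varepsilon$ of
$$\frac1{\operatorname{vol}(tB)}\int_{tB}\sigma_v(f)\,dv=\int_X f(\Lambda)\,\frac{\zeta(k)\,|\Lambda_{\mathrm{prim}}\cap tB|}{\operatorname{vol}(tB)}\,d\mu(\Lambda),$$
where the equality is (3).

The fraction on the right tends to $1$ by (F3). It is bounded for $t\ge1$ and $\Lambda\in\operatorname{supp}f$, because the lattices in a compact set are uniformly discrete. By dominated convergence, the integral tends to $\mu(f)$. ∎

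### Removing an average

The next lemma combines a special case of Moore's ergodicity theorem [M], proved here by Mautner's argument, with the extremality of ergodic measures. Related ways of passing from continuous to discrete unipotent averages appear in [V] and [P].

**Lemma 5.** *Let $\lambda$ be a finite measure on $X$, and let $g$ be a random element of $\mathrm{SL}_k(\mathbb R)$. Suppose that $g\lambda$ is always $U_{\mathbb Z}$-invariant and that $\mathbb E[g\lambda]=\mu$. Then $\lambda=\mu$.*

*Proof.* We first show that every $U_{\mathbb Z}$-invariant $\xi\in L^2(X,\mu)$ is constant. The function $\delta(h)=\|h\xi-\xi\|_2$ is continuous on $\mathrm{SL}_k(\mathbb R)$. It is unchanged when $h$ is multiplied on either side by an element fixing $\xi$.

Fix $j\ge2$ and work in the copy of $\mathrm{SL}_2(\mathbb R)$ acting on coordinates $1,j$. For integers $\ell\ge1$,
$$\begin{pmatrix}1&2\ell\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \frac1{2\ell}&1\end{pmatrix}\begin{pmatrix}1&-\ell\\0&1\end{pmatrix}=\begin{pmatrix}2&0\\ \frac1{2\ell}&\frac12\end{pmatrix}.$$
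The outer factors fix $\xi$. Letting $\ell\to\infty$ shows that $a=\operatorname{diag}(2,\frac12)$ fixes $\xi$.

If $w$ is upper or lower unitriangular, then $a^\ell wa^{-\ell}\to I$ as $\ell\to-\infty$ or $\ell\to+\infty$ respectively. Since $\delta(w)=\delta(a^\ell wa^{-\ell})$, it follows that $w$ fixes $\xi$. As $j$ varies, these elements $w$ generate $\mathrm{SL}_k(\mathbb R)$. So $\xi$ is constant.

The hypothesis $\mathbb E[g\lambda]=\mu$ gives $\lambda(X)=1$. For any event $E$, the measure $\mathbb E[1_E\,g\lambda]$ is $U_{\mathbb Z}$-invariant and at most $\mu$. Its density is therefore constant, so it equals $\mathbb P(E)\mu$.

As $E$ is arbitrary, for each $f\in C_c(X)$ we have $(g\lambda)(f)=\mu(f)$ almost surely. Taking a countable dense set of $f$ gives $g\lambda=\mu$ for some $g$. Hence $\lambda=g^{-1}\mu=\mu$. ∎

### Proof of the proposition

Put $N=|A_n|$ and $t_n=N^{-1/k}\operatorname{ord}(\varphi(e_1))$. Then $t_ne_1$ is a primitive vector of $\Lambda_n$.

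**Step 1: $t_n\to\infty$ in probability.** A $k$-tuple generates $A_n$ exactly when it spans $A_n/pA_n$ for every prime $p$. These vector spaces have dimension at most $k-1$. So a uniform $k$-tuple generates with probability at least
$$\kappa=\prod_p\prod_{j=2}^k(1-p^{-j})>0.$$
Hence $\varphi(e_1)$ takes any given value with probability at most $1/(\kappa N)$. For each divisor $d$ of $N$, at most $d^{k-1}$ elements of $A_n$ have order $d$. So for fixed $T$, by (F4),
$$\mathbb P(t_n\le T)\le\frac{\tau(N)\,(TN^{1/k})^{k-1}}{\kappa N}=\frac{T^{k-1}\,\tau(N)}{\kappa\, N^{1/k}}\longrightarrow0 .$$

**Step 2: the averaged law converges.** For a finite measure $\lambda$ on $X$, put
$$\mathcal A\lambda=\int_{\mathcal F}\int_{[0,1)^{k-1}} b\,u(x)\lambda\;dx\,db .$$
If $\lambda$ is $H_{\mathbb Z}$-invariant, then $\mathcal A\lambda=\int_{H/H_{\mathbb Z}}h\lambda\,dh$, which is $H$-invariant.

For $\gamma\in H_{\mathbb Z}$, the map $\varphi\mapsto\varphi\circ\gamma^{-1}$ permutes the surjections, preserves $\varphi(e_1)$, and replaces $\Lambda_n$ by $\gamma\Lambda_n$. So the law of $\Lambda_n$ conditioned on $t_n=t$ is an $H_{\mathbb Z}$-invariant probability measure on $X_{te_1}$. Its image under $\mathcal A$ is an $H$-invariant probability measure on $X_{te_1}$, and hence equals $\sigma_{te_1}$.

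Let $\nu_n$ be the law of $\Lambda_n$. It is $H_{\mathbb Z}$-invariant, and Step 1 and Lemma 4 give
$$(\mathcal A\nu_n)(f)=\mathbb E\big[\sigma_{t_ne_1}(f)\big]\longrightarrow\mu(f)\qquad\text{for all } f\in C_c(X). \tag{4}$$

**Step 3: the law itself converges.** Let $\nu$ be any subsequential limit of $\nu_n$ against $C_c(X)$. It is an $H_{\mathbb Z}$-invariant measure of mass at most one. By (4) and bounded convergence, $\mathcal A\nu=\mu$. That is,
$$\int_{\mathcal F}b\,\bar\nu\;db=\mu,\qquad\text{where}\quad\bar\nu=\int_{[0,1)^{k-1}}u(x)\nu\;dx .$$

Since $\nu$ is $U_{\mathbb Z}$-invariant, $\bar\nu$ is $U$-invariant. So is each $b\bar\nu$, because $M$ normalises $U$. Lemma 5 gives $\bar\nu=\mu$.

Each $u(x)\nu$ is $U_{\mathbb Z}$-invariant, because $U$ is abelian. A second application of Lemma 5 gives $\nu=\mu$.

Thus $\nu_n(f)\to\mu(f)$ for every $f\in C_c(X)$. Since $\mu$ is a probability measure, $\nu_n\to\mu$ weakly. This proves Proposition 3 and completes the proof of Theorem 1. ∎
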